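\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\calO{\mathcal{O}}
\newcommand\calL{\mathcal{L}}
\newcommand\p{\mathfrak{p}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fL{\mathfrak{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Open image for quadratic rational functions]{Open image theorems for quadratic rational functions at wandering base points}
\author{Claude}
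\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a quadratic rational function over a number field $K$ that is not post-critically finite. Jones and Manes conjectured an analogue of Serre's open image theorem for the Galois action on the iterated preimages of a point $\alpha \in K$. Unconditional proofs have required $\alpha$ to be preperiodic or to be tied to a critical orbit. We exhibit maps for which the conjecture holds at every $\alpha \in K$ outside a thin set. The simplest is $x+3/x$ over $\Q$, for which it suffices that $\alpha$ have no rational preimage. Over any number field, almost every map $k(x^2+1)/x$ has a quadratic twist satisfying the conjecture outside a thin set. We also give maps over $\Q$ whose arboreal representation is surjective for a density-one set of base points, and we show that at the base point $0$ the image for $k(x^2+1)/x$ is as large as possible for almost all $k$.
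\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fix a number field $K$, a rational function $\phi \in K(x)$ of degree two, and a point $\alpha \in K$ that is not a critical value of any iterate $\phi^n$. The disjoint union of the sets $V_n = \phi^{-n}(\alpha)$, $n \geq 0$, becomes a complete binary rooted tree $T$ when each point of $V_{n+1}$ is joined to its image in $V_n$. The Galois action on this tree is the {\em arboreal Galois representation}
\[
\Gal(\overline{K}/K) \to \Aut(T),
\]
and we denote its image by $G_\infty$. A M\"obius transformation over $K$ that commutes with $\phi$ and fixes $\alpha$ also acts on $T$, and $G_\infty$ lies in the centralizer $C_\infty$ of all such transformations. These play the part of complex multiplication in Serre's open image theorem for elliptic curves \cite{serre}. The dynamical analogue of that theorem was proposed by Jones and Manes \cite[Conjecture 1.1]{JM}. We state it with the further hypotheses that appear in \cite[Conjecture 3.11]{survey}.

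\begin{conjecture} \label{conj}
Suppose that $\phi$ is not post-critically finite, that its two critical points have distinct images under every iterate, and that $\alpha$ is not periodic. Then $[C_\infty : G_\infty] < \infty$.
\end{conjecture}

For quadratic polynomials this follows from the $abc$ conjecture, provided the iterates have a bounded number of irreducible factors \cite{GNT, few}. In the unconditional cases that we know of, the base point is tied to the map. Either $\alpha$ is strictly preperiodic, as in \cite{odoni, quaddiv, JM, few, HJLMS}, or it lies on a critical orbit, as in \cite{stoll, stoll2, GJ}. For a given $\phi$, such conditions hold for very few $\alpha \in K$. One would like a form of Hilbert's irreducibility theorem that treats all levels of the tree at once, and so proves the conjecture for a typical $\alpha$. There is such a theorem for post-critically finite quadratic maps \cite{BGJT}, whose Galois groups are topologically finitely generated. But $\Aut(T)$ has infinitely many subgroups of index two, and the Hilbertian property alone does not suffice \cite{DK}. A result of this kind for families of quadratic polynomials was deduced from Vojta's conjecture in \cite{hindes}.

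In this paper we prove Conjecture \ref{conj} for all $\alpha$ outside a thin set, for many of the maps
\begin{equation} \label{family}
\phi(x) = \frac{k(x^2+b)}{x}, \qquad k, b \in K^*,
\end{equation}
that Jones and Manes studied at the base point $0$. These maps commute with $x \mapsto -x$, and $b$ is a twisting parameter. For $\alpha \neq 0$ we have $C_\infty = \Aut(T)$.

\begin{theorem} \label{explicit}
Let $k \in K$ be a unit at every prime above $2$, and suppose that $\Tr_{K/\Q}(k)$ is a $2$-adic unit. Let $b = \pm(4k^2-1)$. Then $\phi(x) = k(x^2+b)/x$ is not post-critically finite, and $[C_\infty : G_\infty] < \infty$ for every $\alpha \in K$ that has no preimage in $K$.
\end{theorem}

For instance, let $\phi(x) = x + 3/x$, and let $K$ be $\Q$ or any other number field of odd degree. Then $G_\infty$ has finite index in $\Aut(T)$ for every $\alpha \in K^*$ such that $\alpha^2 - 12$ is not a square in $K$.

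Our main result is that almost every $k$ admits a twist of this sort. Throughout, densities of subsets of $K$ are taken with respect to the height, and thin sets are as in \cite[Chapter 9]{serreMW}. Thin sets have density zero.

\begin{theorem} \label{main}
Let $K$ be any number field. For every $k \in K^*$ outside a set of density zero, there exists $b \in K^*$ such that $\phi(x) = k(x^2+b)/x$ satisfies
\[
[\Aut(T) : G_\infty] < \infty
\]
for all $\alpha \in K$ outside a thin set.
\end{theorem}

For certain maps we can show that the index is almost always one.

\begin{theorem} \label{surj}
Let $K = \Q$, let $t \in \Q$ have $2$-adic valuation $1$, and put $k = t/(t^2-1)$ and $b = \pm(4k^2-1)$. Then $\phi(x) = k(x^2+b)/x$ satisfies $G_\infty = \Aut(T)$ for all $\alpha \in \Q$ outside a set of density zero.
\end{theorem}

Taking $t = 2$ and rescaling $x$ gives the example $2(x^2+7)/(3x)$.

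The method also sharpens what is known at the base point $0$. Over $\Q$, Jones and Manes proved that $G_\infty = C_\infty$ for $k(x^2+1)/x$ when $k$ is a unit at every prime in a certain infinite set \cite[Theorem 1.7]{JM}. The next theorem shows that only the prime $2$ is needed.

\begin{theorem} \label{zero}
Let $K$ be any number field, $\phi(x) = k(x^2+1)/x$, and $\alpha = 0$. If $k$ is as in Theorem~$\ref{explicit}$, then $G_\infty = C_\infty$. Moreover, for all $k \in K^*$ outside a set of density zero, $[C_\infty : G_\infty]$ takes its least possible value, which is $2$ if $-1$ is a square in $K$ and $1$ otherwise.
\end{theorem}

These results do not settle Conjecture \ref{conj}, even for the family \eqref{family}. The twist $b$ must be adapted to $k$, and the thin set of base points is a real limitation of the method; see the remark at the end of Section \ref{galois}.

We now describe the proof. Maximality of $G_\infty$ amounts to the independence modulo squares of a sequence of discriminants $\Delta_n(\alpha) \in K^*$. The usual approach is to find a primitive prime divisor of $\Delta_n(\alpha)$ of odd multiplicity, and for general $\alpha$ this is where the $abc$ conjecture enters. We look instead for a prime at which $\Delta_n(\alpha)$ is not a local square while all later terms are. This way of proving independence is due to Stoll, who applied it to $x^2+a$ with base point $0$; see \cite{stoll} and especially \cite[Section 2]{stoll2}.

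The new point is that for the maps \eqref{family} \emph{the primes can be chosen independently of $\alpha$}. Suppose that $\p$ is inert in $K(\sqrt{b})$, and that modulo $\p$ the critical points $\pm\sqrt{b}$ reach $0$ after $n$ steps. From then on both orbits stay at $\infty$. If $\alpha$ is a $\p$-adic unit, it follows that Frobenius is odd on level $n$ of the tree and even on all higher levels. (This is an instance of the behavior of colliding critical points found by Pink \cite{pink}; see also \cite{BD}.) For suitable $b$, Hilbert reciprocity produces such a prime for every large $n$. A given $\alpha \neq 0$ is a unit at all but finitely many of them, and a group-theoretic argument shows that losing finitely many levels costs only a finite index.

The resulting criterion is Theorem \ref{engine}. In Section \ref{maxsec} we verify it for the maps of Theorem \ref{explicit}, and we prove Theorem \ref{surj}. In Section \ref{densec} we use a sieve and class field theory to construct $b$ for almost all $k$.

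\section{Preliminaries and notation} \label{prelim}

From now on $\phi$ is given by \eqref{family}. We use the following notation.

\vspace{0.1 in}
\begin{tabular}{ l l }
$\psi(x) = k(x^2+1)/x$ & the untwisted map.\\[3pt]
$x_n = \psi^n(1)$ & its critical orbit; $\phi^n(\pm\sqrt{b}) = \pm\sqrt{b}\,x_n$.\\[3pt]
$\theta_n = x_n^2+1$ & modulo squares, the $\delta_{n+1}$ of \cite{JM}.\\[3pt]
$v_\p$, $K_\p$ & the valuation and completion at a prime $\p$.\\[3pt]
$(\,\cdot\,,\cdot\,)_\p$ & the quadratic Hilbert symbol at a place $\p$.\\[3pt]
$T_w$ & the subtree of $T$ rooted at a vertex $w$.
\end{tabular}
\vspace{0.1 in}

We assume that no $x_n$ is $0$ or $\infty$, which holds whenever $\phi$ is not post-critically finite. Then every $\theta_n$ is non-zero. The tree $T$ is complete provided that $\alpha^2 \neq bx_n^2$ for all $n \geq 1$, and this is automatic if $\alpha = 0$ or if $b$ is not a square. A prime is \emph{odd} if it does not divide $2$. Note that if $v_\p(\theta_n)$ is negative then it equals $2v_\p(x_n)$, so an odd value of $v_\p(\theta_n)$ is positive.

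Let $y_0 = 1$ and $y_{j+1} = y_j + 1/y_j$, and let $\Sigma$ be the set of rational primes dividing the numerator of some $y_j$. Every $y_j$ is a unit outside $\Sigma$. By \cite[Corollary 5.14]{JM} and its proof, $\Sigma$ has natural density zero.

Part (1) of the next lemma is essentially \cite[Lemma 5.2]{JM}.

\begin{lemma} \label{local}
Let $\p$ be an odd prime of $K$.
\begin{enumerate}
\item Suppose that $v_\p(k) = 0$ and $v_\p(\theta_n) > 0$. Then $-1$ is a square in $K_\p$, $v_\p(x_{n+1}) > 0$, and $v_\p(x_m) < 0$ for $m \geq n+2$. For all $m \neq n$, $v_\p(\theta_m)$ is even and at most $0$.
\item If $v_\p(k) < 0$, then $v_\p(x_n) < 0$ and $\theta_n$ is a square in $K_\p$, for all $n \geq 1$.
\item If $v_\p(k) > 0$ and $\p$ does not lie above $\Sigma$, then $v_\p(\theta_n) = 0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $x_n^2 \equiv -1 \bmod \p$, and $\psi$ has good reduction and sends $\pm\sqrt{-1} \mapsto 0 \mapsto \infty \mapsto \infty$. This proves everything except the last claim for $m < n$. If $v_\p(\theta_m) > 0$ for such an $m$, then what we have proved, applied to $m$, gives $v_\p(\theta_n) \leq 0$, a contradiction.

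In (2), induction gives $v_\p(x_n) = nv_\p(k)$, and so $\theta_n = x_n^2(1+x_n^{-2})$ is a square.

For (3), suppose that $x_{2j} \equiv 1/y_j \bmod \p$, as is the case for $j=0$. Then $x_{2j+1}/k = \theta_{2j}/x_{2j}$ is congruent to the unit $y_{j+1}$. Hence $\theta_{2j}$ and $\theta_{2j+1}$ are units, and $x_{2j+2} = kx_{2j+1} + k/x_{2j+1} \equiv 1/y_{j+1} \bmod \p$.
\end{proof}

\begin{definition} \label{admissible}
A \emph{witness for $n$} is an odd prime $\p$ of $K$, inert in $K(\sqrt{b})$, with $v_\p(k) = 0$ and $v_\p(\theta_n)$ odd. For $N \geq 1$, the pair $(k,b)$ is \emph{$N$-admissible} if
\begin{enumerate}
\item[(A1)] every $n \geq N$ has a witness, and
\item[(A2)] there is an odd prime $\fl$, with $v_\fl(k) = 0$ and $v_\fl(b)$ odd, such that $\theta_n$ is a non-square unit of $K_\fl$ for all $n \geq N$.
\end{enumerate}
\end{definition}

By Lemma \ref{local}(1), a prime is a witness for at most one $n$. Thus (A1) implies that $\phi$ is not post-critically finite. Also $-1$ is a square at every witness, so neither notion changes when $b$ is replaced by $-b$.

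\section{Discriminants, irreducibility, and open subgroups of $\Aut(T)$} \label{galois}

We begin with the group theory. Put $W = \Aut(T)$, and for $n \geq 1$ let $\sgn_n : W \to \F_2$ give the parity of the action on $V_n$. Write $H'$ for the closed commutator subgroup of a profinite group $H$. It is well known that the $\sgn_n$ identify $W/W'$ with $A = \prod_{n \geq 1} \F_2$; see \cite{stoll, FPC}. Because $W$ is a pro-$2$ group, a closed subgroup $G$ satisfies
\begin{equation} \label{frattini}
G = W \quad \Longleftrightarrow \quad \text{the characters $\sgn_n|_G$, $n \geq 1$, are linearly independent.}
\end{equation}
We need a version of this that tolerates finitely many exceptions.

\begin{proposition} \label{open}
Let $G$ be a closed subgroup of $W$ that is transitive on every level. Suppose that for some $j \geq 0$ the characters $\sgn_n|_G$, $n > j$, are linearly independent. Then $[W : G] < \infty$.
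\end{proposition}

\begin{proof}
For a vertex $y$, let $W_y \cong \Aut(T_y)$ be the subgroup acting trivially outside $T_y$. Let $W(i) = \prod_{y \in V_i} W_y$ be the pointwise stabilizer of $V_i$, and put $G(i) = G \cap W(i)$. We claim that for every $i$,
\begin{equation} \label{claim}
\text{the image $N_i$ of $G(i)$ in $M_i = W(i)/W(i)' = A^{V_i}$ has finite index.}
\end{equation}
Indeed, $G$ acts on $M_i$ by permuting the factors, through a finite $2$-group $\Gamma$ that is transitive on $V_i$, and $N_i$ is a submodule. Let $I$ be the augmentation ideal of $\F_2[\Gamma]$. By transitivity, $IM_i$ is the kernel of the sum map $M_i \to A$. The composite $W(i) \to M_i \to A$ is $(\sgn_n)_{n > i}$, so by hypothesis the image of $N_i$ in $A$ has finite index. Thus $Q = M_i/N_i$ has $Q/IQ$ finite. Each $I^aQ/I^{a+1}Q$ is a quotient of $I^a \otimes Q/IQ$, and $I$ is nilpotent, so $Q$ is finite. This proves \eqref{claim}.

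We now induct on $j$, the case $j = 0$ being \eqref{frattini}. Let $j \geq 1$ and $V_1 = \{w, u\}$. Let $\pi_w, \pi_u$ be the projections of $W(1) = W_w \times W_u$, and let $H_w, H_u$ be the images of $G(1)$. These two groups are conjugate under $G$, and $H_w$ is transitive on every level of $T_w$.

Suppose that a character $\chi = \sum_{n \in E} \sgn_n$ of $\Aut(T_w)$ vanishes on $H_w$. Then the corresponding character of $\Aut(T_u)$, which we also call $\chi$, vanishes on $H_u$. For $g \in G$ we have
\[
\sum_{n \in E} \sgn_{n+1}(g) =
\begin{cases}
\chi(\pi_w(g)) + \chi(\pi_u(g)) & \text{if $g \in G(1)$,}\\
\chi(\pi_w(g^2)) & \text{otherwise,}
\end{cases}
\]
and so the left side vanishes on $G$. Therefore $H_w$ satisfies the hypotheses with $j-1$ in place of $j$. By induction $H_w$ and $H_u$ are open in $W_w$ and $W_u$, and we may fix $i \geq 1$ with $W(i) \subseteq H_w \times H_u$.

Let $R = G \cap W_w$, and suppose that $R$ is trivial. Then $\pi_u$ restricts to an isomorphism $G(1) \to H_u$, so there is a continuous homomorphism $f : H_u \to H_w$ with $\pi_w = f \circ \pi_u$ on $G(1)$. For $n > i$, the characters
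\[
g \mapsto \sgn_n(\pi_w(g)) + \sgn_n(f(\pi_u(g)))
\]
of $W(i)$ vanish on $G(i)$. They are linearly independent, as one sees by restricting them to $W(i) \cap W_w$. This contradicts \eqref{claim}.

Hence there is a non-trivial $r \in R$, and it moves some vertex $y$ of $T_w$ lying on a level $i_1 \geq i$ of $T$. We finish with a standard device from the theory of branch groups \cite{grig}. The group $W_y$ lies in $H_w$, so it normalizes $R$. For $g, h \in W_y$, the element $rgr^{-1}$ is supported on $T_{r(y)}$ and thus commutes with $W_y$. It follows that $[g^{-1},h] = [rgr^{-1}g^{-1}, h] \in R$. So $G$ contains $W_y'$, and by transitivity it contains $W(i_1)'$. Now \eqref{claim} shows that $G(i_1)$ has finite index in $W(i_1)$.
\end{proof}

Next we compute the sign characters for $\phi$; compare \cite[Section 3]{JM}. For a vertex $w$ of $T$, put
\[
\Delta_1(w) = w^2 - bx_1^2, \qquad \Delta_n(w) = x_n^2 - w^2/b \quad (n \geq 2).
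\]

\begin{lemma} \label{disc}
The character $\sgn_n$ of the action of $\Gal(\overline{K}/K(w))$ on $T_w$ is the quadratic character attached to $\Delta_n(w) \in K(w)^*/K(w)^{*2}$.
\end{lemma}

\begin{proof}
Label the two preimages of each vertex $\beta$ as $\beta', \beta''$. Let $\Pi = \prod (\beta' - \beta'')$, where $\beta$ runs over level $n-1$ of $T_w$. An element $\sigma$ of $\Gal(\overline{K}/K(w))$ multiplies $\Pi$ by $(-1)^{\sgn_n(\sigma)}$, so we must compute $\Pi^2$ modulo squares.

Put $D(X, \beta) = X^2 - \beta^2/b$. From $\beta'\beta'' = b$, $\beta' + \beta'' = \beta/k$ and $x_1 = 2k$ we obtain
\begin{align*}
k^2(\beta' - \beta'')^2 &= -b\,D(x_1, \beta),\\
D(X,\beta')D(X,\beta'') &= (X^2+1)^2 - \frac{X^2\beta^2}{k^2b} = (X/k)^2 D(\psi(X), \beta).
\end{align*}
The first identity settles the case $n = 1$. For $n \geq 2$ the factor $-b$ occurs an even number of times in $\Pi^2$. Applying the second identity with $X = x_1, \ldots, x_{n-1}$ in turn shows that $\Pi^2 \in D(x_n, w)K^{*2}$.
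\end{proof}

By a \emph{relation} for $\alpha$ we mean a non-empty finite set $E$ of positive integers with $\prod_{n \in E} \Delta_n(\alpha) \in K^{*2}$. By \eqref{frattini} and Lemma \ref{disc}, $G_\infty = \Aut(T)$ if and only if there are no relations. The following observation is the key to the paper.

\begin{lemma} \label{key}
Let $\p$ be a witness for $n \geq 1$, and let $\alpha \in K^*$ satisfy $v_\p(\alpha^2/b) = 0$. Then no relation for $\alpha$ has least element $n+1$.
\end{lemma}

\begin{proof}
We use Lemma \ref{local}(1). Since $v_\p(x_{n+1}) > 0$, the element $\Delta_{n+1}(\alpha)$ is congruent to the unit $-\alpha^2/b$. This is not a square in $K_\p$, because $-1$ is a square there and $b$ is not. For $m \geq n+2$ we have $v_\p(x_m) < 0$, and so $\Delta_m(\alpha) = x_m^2(1 - \alpha^2/(bx_m^2))$ is a square in $K_\p$.
\end{proof}

We turn to irreducibility, which is the purpose of (A2).

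\begin{lemma} \label{irred}
Assume \textup{(A2)}, and let $\alpha \in K^*$. If $G_\infty$ is transitive on $V_N$, then it is transitive on every level.
\end{lemma}

\begin{proof}
Let $n > N$, and suppose that $G_\infty$ is transitive on $V_{n-1}$ but not on $V_n$. Then $V_n$ consists of two orbits, each containing one preimage of every $\beta \in V_{n-1}$. Label these preimages $\beta', \beta''$ according to their orbits. The proof of Lemma \ref{disc} then shows that $\Delta_n(\alpha)$ is a square in $K$, and that $\Delta_{n-1}(w)$ is a square in $K(w)$ for $w \in V_1$.

Now $v_\fl(\alpha^2/b)$ is odd, and $v_\fl(x_n) \geq 0$. If $v_\fl(\alpha^2/b) < 0$, then $v_\fl(\Delta_n(\alpha))$ is odd, a contradiction.

Suppose that $v_\fl(\alpha^2/b) > 0$, and let $\fL$ be a prime of $K(w)$ above $\fl$. The element $y = w^2/b$ satisfies
\[
(y+1)^2 = \frac{\alpha^2}{k^2b}\,y,
\]
and hence $y \equiv -1 \bmod \fL$. Thus $-b = -w^2/y$ is a square in $K(w)_\fL$. Since $v_\fl(b)$ is odd, $\fL$ is ramified over $\fl$ and has the same residue field. Up to a factor of $-b$ when $n = 2$, the element $\Delta_{n-1}(w)$ equals $x_{n-1}^2 - y$. This is congruent to $\theta_{n-1}$, which is a non-residue by (A2). Again we have a contradiction.
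\end{proof}

\begin{theorem} \label{engine}
Let $(k,b)$ be $N$-admissible, and let $\alpha \in K^*$. If $\Gal(\overline{K}/K)$ acts transitively on $\phi^{-N}(\alpha)$, then $[\Aut(T) : G_\infty] < \infty$. In particular, this holds for all $\alpha \in K$ outside a thin set.
\end{theorem}

\begin{proof}
By (A2), $b$ is not a square, so $T$ is complete. By Lemma \ref{irred}, $G_\infty$ is transitive on every level. Choose a witness $\p_n$ for each $n \geq N$. These primes are distinct, so there is $j \geq N$ with $v_{\p_n}(\alpha^2/b) = 0$ for all $n \geq j$. By Lemmas \ref{disc} and \ref{key}, the characters $\sgn_n$, $n > j$, are linearly independent on $G_\infty$, and Proposition \ref{open} applies.

The numerator of $\phi^N(x) - t$ is irreducible over $K(t)$, so the $\alpha$ for which the transitivity hypothesis fails form a thin set \cite[Chapter 9]{serreMW}.
\end{proof}

Witnesses also control the tree over $0$, this time through ramification.

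\begin{lemma} \label{zerolem}
Let $\alpha = 0$. Suppose that for each $n \geq N$ there is an odd prime $\p$ with $v_\p(k) = 0$, $v_\p(b)$ even, and $v_\p(\theta_n)$ odd. Suppose also that no non-empty product of distinct terms among $\theta_1, \ldots, \theta_{N-1}$ is a square in $K(\sqrt{-b})$. Then $[C_\infty : G_\infty] = 2/[K(\sqrt{-b}) : K]$.
\end{lemma}

\begin{proof}
We have $V_1 = \{\pm w\}$ with $w = \sqrt{-b}$. Restriction to $T_w$ identifies the stabilizer of $w$ in $C_\infty$, which has index two, with $\Aut(T_w)$ \cite[Proposition 4.1]{JM}. So we must show that $\Gal(\overline{K}/K(w))$ surjects onto $\Aut(T_w)$. Since $\Delta_1(w) = w^2\theta_1$ and $\Delta_n(w) = \theta_n$ for $n \geq 2$, we need the $\theta_n$ to be independent modulo squares in $K(w)$. A product of distinct $\theta_n$ that is a square in $K(w)$ lies in $K^{*2}$ or in $-bK^{*2}$. By Lemma \ref{local}(1) and the first hypothesis it involves no $n \geq N$, and by the second it is empty.
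\end{proof}

\begin{remark}
If $\alpha$ has two rational preimages $w$ and $u$, then Conjecture \ref{conj} requires the sequences $\Delta_n(w)$ and $\Delta_n(u)$ to be jointly independent for large $n$. The signs in Lemma \ref{key} do not depend on the base point, so they cannot tell these two sequences apart. This is why a thin set remains in our theorems.
\end{remark}

\section{Finite index and maximality for explicit maps} \label{maxsec}

Jones and Manes observed that $\theta_n$ is constant modulo the primes dividing $2k \pm 1$ \cite[Theorem 5.10]{JM}. We use reciprocity to turn these congruences into witnesses. In this section $P$ denotes the set of odd primes $\fl$ with $v_\fl(k) = 0$ and $v_\fl(1-4k^2) > 0$. For $\fl \in P$ we have $2k \equiv \pm 1 \bmod \fl$, and therefore
\begin{equation} \label{power}
x_n \equiv \pm 1 \quad \text{and} \quad \theta_n \equiv 2 \pmod{\fl} \qquad \text{for all $n \geq 0$.}
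\end{equation}

\begin{proposition} \label{oddtrace}
If $k$ and $b$ are as in Theorem~$\ref{explicit}$, then $(k,b)$ is $1$-admissible.
\end{proposition}

\begin{proof}
We may take $b = 1-4k^2$. Let $\p \mid 2$, and put $e = v_\p(2)$. Then $v_\p(x_1) = e$ and $v_\p(x_n) = -e$ for $n \geq 2$. In particular no $x_n$ is $0$ or $\infty$, and $v_\p(\theta_n)$ is even for all $n \geq 1$.

The field $K_\p(\sqrt{b})$ is the splitting field of $X^2 - X + k^2$, so it is unramified over $K_\p$. It is non-trivial exactly when the residue class of $k$ has absolute trace $\tau_\p = 1 \in \F_2$. Hence
\[
(b, \theta_n)_\p = 1 \quad (n \geq 1), \qquad (b, 2)_\p = (-1)^{e\tau_\p}.
\]
Since $e\tau_\p \equiv \Tr_{K_\p/\Q_2}(k) \bmod 2$, the hypothesis on the trace gives $\prod_{\p \mid 2} (b,2)_\p = -1$. The symbol $(b,2)$ is trivial at the archimedean places, and also at the odd primes outside $P$, where $b$ has even valuation. By Hilbert reciprocity and \eqref{power},
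\begin{equation} \label{minusone}
\prod_{\fl \in P} (b, \theta_n)_\fl = \prod_{\fl \in P} (b, 2)_\fl = -1.
\end{equation}
Any $\fl \in P$ with $(b,2)_\fl = -1$ satisfies (A2).

Now fix $n \geq 1$. By \eqref{minusone} and reciprocity, there is a place $\p \notin P$ with $(b, \theta_n)_\p = -1$. It is not archimedean, as $\theta_n$ is totally positive, and we have seen that it does not divide $2$. If $v_\p(k) > 0$ then $b$ is a square in $K_\p$, and if $v_\p(k) < 0$ then $\theta_n$ is a square by Lemma \ref{local}(2). So $v_\p(k) = v_\p(b) = 0$. The value of the symbol then says that $v_\p(\theta_n)$ is odd and $b$ is a non-residue. Thus $\p$ is a witness for $n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{explicit}$]
By Proposition \ref{oddtrace} the pair $(k,b)$ is $1$-admissible, so $\phi$ is not post-critically finite. For $\alpha \neq 0$ apply Theorem \ref{engine}, and for $\alpha = 0$ apply Lemma \ref{zerolem}, both with $N = 1$.
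\end{proof}

\begin{remark}
For $\phi(x) = x + 3/x$ over $\Q$, the primes $5$, $29$, $941$, $521$ are witnesses for $n = 1, 2, 3, 4$. Take $\alpha = 1$, a wandering point whose orbit does not meet the critical orbits. By Lemma \ref{key}, any relation must contain $1$. But $\Delta_1(1) = -11$, while $\Delta_n(1) > 0$ for $n \geq 2$. Hence $G_\infty = \Aut(T)$.
\end{remark}

Lemma \ref{key} gives no information when the witness $p$ divides the numerator or denominator of $\alpha$, and we do not know that the sum of $1/p$ over the witnesses converges. The maps in Theorem \ref{surj} are chosen to have two witnesses at each level.

\begin{lemma} \label{two}
Let $k$ and $b$ be as in Theorem~$\ref{surj}$. Then every $n \geq 2$ has two distinct witnesses $p_n$ and $q_n$.
\end{lemma}

\begin{proof}
Again take $b = 1-4k^2$. The $x_n$ are finite and non-zero because $k$ is real. From $k^{-2} = t^2 - 2 + t^{-2}$ we get
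\begin{equation} \label{factor}
\theta_n = (k/x_{n-1})^2 (x_{n-1}^2 + t^2)(x_{n-1}^2 + t^{-2}).
\end{equation}
Write $t = c/d$ in lowest terms, so that $k = cd/(c^2-d^2)$ in lowest terms and $c^2 + d^2 \equiv 5 \bmod 8$. If $v_p(k) > 0$, as is the case for $p = 2$, then $b$ is a square in $\Q_p$. At all other primes $t$ is a unit.

Consider the symbol $(b, 1+t^2)$. It is trivial at the real place and when $v_p(k) > 0$. It is also trivial when $v_p(k) < 0$, for then $v_p(b)$ is even and $1 + t^2 \equiv 2 \bmod p$. Among the remaining primes outside $P$, only those dividing $c^2+d^2$ can contribute. Every prime dividing $c^2+d^2$ has $4k^2 \equiv -1$, and so $b \equiv 2$. Reciprocity gives
\begin{equation} \label{jacobi}
\prod_{\ell \in P} (b, 1+t^2)_\ell = \left( \frac{2}{c^2+d^2} \right) = -1.
\end{equation}

Let $\eta$ be either of $x_{n-1}^2 + t^{\pm 2}$. For $\ell \in P$, \eqref{power} and \eqref{factor} show that $\eta$ is an $\ell$-adic unit in the square class of $1+t^2$. By \eqref{jacobi} there is a place $p \notin P$ with $(b,\eta)_p = -1$. Since $\eta$ is positive, and is a square in $\Q_p$ when $v_p(k) < 0$, this place is an odd prime with $v_p(k) = v_p(b) = 0$. Thus $b$ is a non-residue modulo $p$ and $v_p(\eta)$ is odd, hence positive.

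Finally, $p$ cannot divide both of the last two factors in \eqref{factor}. If it did, then $t^4 \equiv 1 \bmod p$, and $t^2 \equiv -1$ because $v_p(k) = 0$. Then $p$ would divide $\theta_1 = 4k^2+1$ as well as $\theta_n$, contrary to Lemma \ref{local}(1). So the two choices of $\eta$ give distinct witnesses.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{surj}$]
By Lemma \ref{two}, $b$ is not a square. Let $B_m$ be the set of $\alpha \in \Q^*$ having a relation with least element $m$. We must show that $\bigcup_m B_m$ has density zero.

If $n \geq 2$ and $\alpha = r/s \in B_{n+1}$, then $p_nq_n \mid rs$ by Lemma \ref{key}. The number of pairs of non-zero integers with $|r|, |s| \leq X$ and $p_nq_n \mid rs$ is at most $16X^2/(p_nq_n)$. The primes $p_n, q_n$ are all distinct, so
\[
\sum_n \frac{1}{p_nq_n} \leq \sum_n \left( \frac{1}{p_n^2} + \frac{1}{q_n^2} \right) < \infty.
\]
Hence the upper density of $\bigcup_{m > M} B_m$ tends to $0$ as $M \to \infty$, and it suffices to show that each $B_m$ has density zero.

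Fix $m \geq 1$. We first find many primes modulo which $x_m$ is not periodic, by an argument from \cite{periods}. Let $p = p_{m+1}$. Modulo $p$, the point $x_m$ is mapped by $\psi^2$ to $0$, so it is not periodic. Hence for some $j$ it has no preimage under $\psi^j$ in the finite set $\PP^1(\F_{p^2})$. Let $L$ be the field generated by $\sqrt{b}$ and $\psi^{-j}(x_m)$, and let $\sigma \in \Gal(L/\Q)$ be the square of a lift of Frobenius at a prime above $p$. Then $\sigma$ fixes $\sqrt{b}$ and fixes no point of $\psi^{-j}(x_m)$. By the Chebotarev density theorem, there is a set of odd primes $\ell$ of positive density such that $k$, $b$ and $x_m$ are units at $\ell$, $b$ is a square modulo $\ell$, and $x_m$ has no preimage under $\psi^j$ in $\PP^1(\F_\ell)$. For these $\ell$ the point $x_m$ is not periodic modulo $\ell$. Since $\psi$ is odd, it follows that $x_n \not\equiv \pm x_m \bmod \ell$ for all $n > m$.

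Suppose that $v_\ell(\alpha^2 - bx_m^2) = 1$ for one such $\ell$. Then $v_\ell(\Delta_m(\alpha)) = 1$, while for $n > m$ the valuation $v_\ell(\Delta_n(\alpha))$ is $0$ or $2v_\ell(x_n)$. Thus $\alpha \notin B_m$. This condition on $\alpha$ is satisfied by $2(\ell-1)$ of the $\ell(\ell+1)$ points of $\PP^1(\Z/\ell^2\Z)$. Rational points are equidistributed in any finite product of these sets, and $\sum 1/\ell$ diverges. So $B_m$ has density zero.
\end{proof}

\section{Density of admissible parameters} \label{densec}

Theorems \ref{main} and \ref{zero} will follow from the next result.

\begin{theorem} \label{density}
For every number field $K$ there is an integer $N$ with the following property. For all $k \in K^*$ outside a set of density zero, there exists $b \in K^*$ such that $(k,b)$ is $N$-admissible.
\end{theorem}

We will take $K(\sqrt{b})$ to be ramified only at primes where the square class of $\theta_n$ is eventually constant. Lemma \ref{local}(2) gives primes where this class is trivial, and we need others where it is not. When $2$ is not a square in $K$, they are supplied by the congruence $k \equiv 1/2$, as in \eqref{power}. The next lemma provides a substitute for $1/2$ over an arbitrary field.

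\begin{lemma} \label{parameter}
There exist an integer $N \geq 2$, a finite extension $L/K$, an element $k_1 \in L^*$ and a non-square $\kappa \in L^*$ such that, for the parameter $k = k_1$, the sequence $x_n$ is eventually constant and $\theta_n \in \kappa L^{*2}$ for all $n \geq N$.
\end{lemma}

\begin{proof}
In the coordinate $z = (x-1)/(x+1)$, the map $\psi$ becomes
\[
f(z) = \frac{z^2+a}{az^2+1}, \qquad a = \frac{2k-1}{2k+1}.
\]
The critical orbit is $z_n = f^n(0)$, and $\theta_n = 2(1+z_n^2)/(1-z_n)^2$. Put $a = g/(1+g+g^2)$, where $g$ is for now an indeterminate, so that $f(g) = g$. The differences $h_n = z_n - g$ lie in $\Q(g) \cap \Z[[g]]$, and they satisfy $h_0 = -g$ and
\[
h_{n+1} = U_n h_n(h_n + 2g), \qquad U_n = \frac{1-a^2}{(1+az_n^2)(1+ag^2)} \in \Z[[g]]^*.
\]
So modulo $2$ the series $h_n$ is $g^{2^n}$ times a unit, and $g^2 \mid h_n$ for $n \geq 1$.

Let $N$ be a prime larger than $[K:\Q]$, and put $q = 2^{N-1}$ and $e = 2q-1$. The series $(h_N + 2g)/g$ has constant term $2$, and modulo $2$ it is $g^e$ times a unit. By the Weierstrass preparation theorem it has an Eisenstein factor of degree $e$ over $\Z_2$. From now on $g \in \overline{\Q}_2$ denotes a root of this factor. It is an algebraic number, $F = \Q_2(g)$ is totally ramified of degree $e$, and the normalized valuation $v$ of $F$ has $v(g) = 1$ and $v(2) = e$.

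Embed $K$ in $\overline{\Q}_2$, and put $L = K(g)$, $k_1 = (1+a)/(2-2a)$, and $\kappa = 2(1+g^2)$. We have $z_N = -g$, and $z_n = g$ for $n > N$. Thus $\theta_n \in \kappa L^{*2}$ for $n \geq N$, and it remains to show that $\kappa$ is not a square in $L$.

Write $h = h_{N-1}$, so that $v(h) = q$. Both $z_{N-1}^2 - g^2$ and $2a$ have valuation $2q$, and hence $U_{N-1} \equiv c^2 \bmod g^{2q}$, where $c = (1+a)/(1+ag^2)$. Since $v(2gh) = 3q$, we get $-2g = h_N \equiv c^2h^2 \bmod g^{3q}$. Therefore
\[
1 + g^2 = (1+g)^2 - 2g \equiv (1 + g + ch)^2 - 2(1+g)ch \pmod{g^{3q}}.
\]
So $1+g^2$ is a square times $1+\eta$, where $v(\eta) = 3q-1$. This valuation is odd and lies strictly between $e$ and $2e$.

An element $1 + \xi \in F$ with $v(\xi)$ odd and less than $2e$ is not a square, because $v((1+y)^2 - 1)$ is always either even or at least $2e$. For $u \in \Z_2^*$, the valuation of $u(1+\eta) - 1$ is $e$ or $3q-1$, according as $u \equiv 3$ or $1 \bmod 4$. Also $2u(1+\eta)$ has odd valuation. We conclude that $\kappa \notin \Q_2^*F^{*2}$.

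Let $M$ be the Galois closure of $K\Q_2$ over $\Q_2$. Every prime factor of $e = 2^N-1$ is congruent to $1$ modulo $N$, so $e$ is prime to $[M : \Q_2]$. Hence $\Gal(MF/F) \cong \Gal(M/\Q_2)$, and every quadratic subextension of $MF/F$ is generated by the square root of an element of $\Q_2$. So $\kappa$ is not a square in $MF$, which contains $L$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{density}$]
Take $N$, $L$, $k_1$ and $\kappa$ from Lemma \ref{parameter}. Consider the odd primes $\fL$ of $L$, of residue degree one over $K$, at which $k_1$ is a unit and the finitely many values $\theta_n(k_1)$, $n \geq N$, are non-square units. By the Chebotarev density theorem they have density $1/2$. Let $\calL$ be the set of primes of $K$ below them. Then there is $\delta > 0$ with
\begin{equation} \label{many}
\sum_{\fl \in \calL,\ \Nm\fl \leq X} \frac{1}{\Nm\fl} \geq \delta \log\log X
\end{equation}
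for large $X$. For each $\fl \in \calL$ fix one such $\fL$ above it, and let $k_\fl \in (\calO_K/\fl)^*$ be the residue of $k_1$ modulo $\fL$. By good reduction and Lemma \ref{local}(2), for $k \in K^*$ and $n \geq N$ we have
\begin{equation} \label{signs}
\begin{aligned}
k \equiv k_\fl \bmod \fl \quad &\Longrightarrow \quad \text{$\theta_n$ is a non-square unit of $K_\fl$,}\\
v_\fl(k) < 0 \quad &\Longrightarrow \quad \text{$\theta_n$ is a square in $K_\fl$.}
\end{aligned}
\end{equation}
In either case no $x_n$ is $0$ or $\infty$. For $u \in K_\fl^*$ of even valuation, put $\chi_\fl(u) = 1$ if $u$ is a square and $\chi_\fl(u) = -1$ if not.

For non-zero $r \in \calO_K$, let $S(r)$ consist of the archimedean places, the primes above $2$, and the primes that divide $r$ and lie above $\Sigma$. Let $Y(r)$ be the group of classes in $K^*/K^{*2}$ having even valuation at every prime outside $S(r)$. Then $\#Y(r) \ll 2^{\#S(r)}$. Here and below, implied constants depend only on $K$. Call a pair $(r,s)$ of non-zero elements of $\calO_K$ \emph{good} if for every $u \in Y(r)$ there is a prime $\fl \in \calL$, not dividing $r$, with
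\begin{equation} \label{good}
s \equiv
\begin{cases}
r/k_\fl \bmod \fl & \text{if $\chi_\fl(u) = 1$,}\\
0 \bmod \fl & \text{if $\chi_\fl(u) = -1$.}
\end{cases}
\end{equation}

We first show that if $(r,s)$ is good, then $k = r/s$ has an $N$-admissible twist. Write $S = S(r)$. Choose one prime as in \eqref{good} for each $u \in Y(r)$, and let $R$ be the resulting finite set; it is disjoint from $S$. For $\fl \in R$, put $\epsilon_\fl = 1$ if $\fl \mid s$ and $\epsilon_\fl = -1$ otherwise. By \eqref{signs}, $\chi_\fl(\theta_n) = \epsilon_\fl$ for all $n \geq N$. By \eqref{good}, the vector $(\epsilon_\fl)_{\fl \in R}$ is not in the image of the homomorphism $(\chi_\fl)_{\fl \in R} : Y(r) \to \{\pm 1\}^R$. Hence there is a subset $R_0 \subseteq R$ with
\begin{equation} \label{dual}
\prod_{\fl \in R_0} \epsilon_\fl = -1 \qquad \text{and} \qquad \prod_{\fl \in R_0} \chi_\fl(u) = 1 \quad \text{for all $u \in Y(r)$.}
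\end{equation}

Let $J$ be the id\`ele group of $K$, and define a character $\omega$ of its open subgroup $U = \prod_{\p \in S} K_\p^* \times \prod_{\p \notin S} \calO_\p^*$ by $\omega(y) = \prod_{\fl \in R_0} \chi_\fl(y_\fl)$. If $y \in U$ has the form $uz^2$ with $u \in K^*$ and $z \in J$, then the class of $u$ lies in $Y(r)$, and $\omega(y) = 1$ by \eqref{dual}. So $\omega$ extends to a continuous character of $J/K^*J^2$. By class field theory, this character corresponds to a quadratic extension $K(\sqrt{b})$ that is split at every place in $S$ and ramified exactly at the primes in $R_0$.

Any $\fl \in R_0$ with $\epsilon_\fl = -1$ satisfies (A2). For $n \geq N$ and $\fl \in R_0$ we have $(b, \theta_n)_\fl = \epsilon_\fl$. By \eqref{dual} and reciprocity, there is a prime $\p \notin S \cup R_0$ with $(b,\theta_n)_\p = -1$. This prime is odd and inert in $K(\sqrt{b})$, and $v_\p(\theta_n)$ is odd. Lemma \ref{local}(2) rules out $v_\p(k) < 0$. If $v_\p(k) > 0$, then $\p$ divides $r$, so it does not lie above $\Sigma$, and Lemma \ref{local}(3) gives a contradiction. Thus $\p$ is a witness for $n$, and $(k,b)$ is $N$-admissible.

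It remains to show that almost all $k$ come from good pairs. Let $d = [K:\Q]$, and let $\mathcal{B}(X)$ be the set of non-zero elements of $\calO_K$ all of whose conjugates have absolute value at most $X$. The number of $k \in K^*$ of absolute multiplicative height at most $X$ is $\gg X^{2d}$, and each is a quotient of two elements of $\mathcal{B}(cX)$ for a constant $c = c(K)$ \cite[Chapters 2 and 13]{serreMW}. So it suffices to show that all but $o(X^{2d})$ pairs in $\mathcal{B}(X)^2$ are good.

A prime $\p$ divides $\ll X^d/\Nm\p$ elements of $\mathcal{B}(X)$, and divides none if $\Nm\p > X^d$. Since $\Sigma$ has density zero, the mean of $\#S(r)$ over $\mathcal{B}(X)$ is therefore $o(\log\log X)$. Likewise the mean of $\sum_{\p \mid r} 1/\Nm\p$ is bounded. Hence all but $o(X^d)$ of the $r \in \mathcal{B}(X)$ satisfy
\begin{equation} \label{typical}
\#Y(r) \leq (\log X)^{\delta/4} \qquad \text{and} \qquad \sum_{\p \mid r} \frac{1}{\Nm\p} \leq \frac{\delta}{4}\log\log X.
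\end{equation}
Fix such an $r$, and fix $u \in Y(r)$. An element $s$ for which \eqref{good} always fails avoids one residue class modulo each $\fl \in \calL$ not dividing $r$. By the large sieve \cite[Chapter 12]{serreMW}, the number of such $s \in \mathcal{B}(X)$ is
\[
\ll X^d \prod_{\fl \in \calL,\ \fl \nmid r,\ \Nm\fl \leq X} \left( 1 - \frac{1}{\Nm\fl} \right) \leq X^d (\log X)^{-3\delta/4},
\]
where we have used \eqref{many} and \eqref{typical}. Summing over $u$, we find that $(r,s)$ is good for all but $O(X^d(\log X)^{-\delta/2})$ of the $s \in \mathcal{B}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Combine Theorems \ref{density} and \ref{engine}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{zero}$]
We apply Lemma \ref{zerolem} with $b = 1$. The $\theta_n$ do not depend on the twist, so the first hypothesis of that lemma holds as soon as $(k, b_1)$ is $N$-admissible for some $b_1$.

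If $k$ is as in Theorem \ref{explicit}, then we may take $N = 1$ by Proposition \ref{oddtrace}. In this case $-1$ is not a square in $K$, for otherwise every prime above $2$ would have even ramification index, and $\Tr_{K/\Q}(k)$ would be even. Thus $G_\infty = C_\infty$.

In general, take $N$ from Theorem \ref{density}. Regard $k$ as an indeterminate, and let $\Theta \in \Q(k)$ be a non-empty product of distinct terms among $\theta_1, \ldots, \theta_{N-1}$. We claim that $\Theta$ is not a square in $\overline{\Q}(k)$. If it were, then $\Theta = ch^2$ with $c \in \Q^*$ and $h \in \Q(k)$. Each $x_n$ with $n \geq 1$ has a pole at $k = \infty$, so $\Theta$ is a square in $\Q((1/k))$, and $c$ is a square. Then $\Theta(1)$ is a rational square. This contradicts Lemma \ref{local}(1), since for $k = 1$ and $b = 3$ every $n \geq 1$ has a witness.

It follows that the $k \in K^*$ for which some such $\Theta(k)$ is a square in $K(\sqrt{-1})$ form a thin set. Outside the union of this set and the exceptional set of Theorem \ref{density}, Lemma \ref{zerolem} gives $[C_\infty : G_\infty] = 2/[K(\sqrt{-1}) : K]$.
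\end{proof}

\end{document}
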